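\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\A{\mathcal A}
\def\CC{\mathcal C}
\def\G{\mathcal G}
\def\Ht{\mathcal H}
\def\K{\mathcal K}
\def\PP{\mathcal P}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\vol{\operatorname{vol}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Jensen--Rohrlich type formula in arbitrary rank]{A Jensen--Rohrlich type formula for locally symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

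\begin{document}

\begin{abstract}
We prove a Jensen--Rohrlich type formula at every cusp of every non-cocompact lattice in a semisimple Lie group, under the optimal growth condition. In higher $\Q$-rank the functions concerned need not have a limit at infinity. We show that they pass between their values at the cusps according to an explicit Gaussian law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rohrlich's formula}
Jensen's formula recovers the mean of $\log|f|$ on a circle from the value of $f$ at the centre and from its divisor. Rohrlich \cite{Ro} found a counterpart on the modular curve, with the cusp in the role of the centre. If $f$ is a modular function for $\mathrm{PSL}_2(\Z)$ with $f(\infty)\neq0,\infty$ and with divisor $\sum_\ell n_\ell[\tau_\ell]$, then
\[
\frac3\pi\int_{\mathrm{PSL}_2(\Z)\backslash\HH^2}\log|f|\,d\mu=\log|f(\infty)|-6\sum_\ell n_\ell\log\bigl(|\eta(\tau_\ell)|^4\operatorname{Im}\tau_\ell\bigr).
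\]
The function summed over the divisor comes from Kronecker's limit formula.

Herrero, Imamo\={g}lu, von Pippich and T\'oth carried this over to the hyperbolic space $\HH^3$. Write $r$ for the vertical coordinate, $d$ for the distance, and $\eta_\infty$ for their normalization of Asai's analogue of $|\eta|^4$.

\begin{theorem}[\cite{HIPT}]\label{thm-old}
Let $\Gamma$ be a Bianchi group and $X=\Gamma\backslash\HH^3$. Let $F\in L^2(X)$ be real and harmonic outside finitely many points $x_\ell$, near which $F(x)=c_\ell|\Gamma_{x_\ell}|/d(x,x_\ell)+O(1)$. Assume $\sum_\ell c_\ell=0$. Then $F(\infty)=\lim_{r\to\infty}F$ exists, and
\[
\frac1{\vol(X)}\int_XF\,d\mu=F(\infty)+\frac{2\pi}{\vol(X)}\sum_\ell c_\ell\log\bigl(\eta_\infty(x_\ell)\,r(x_\ell)\bigr).
\]
\end{theorem}

They remark that their method extends to hyperbolic $n$-space. The later extensions of Rohrlich's formula by Bringmann and Kane \cite{BK}, by Cogdell, Jorgenson and Smajlovi\'c \cite{CJS}, and by Jeon, Kang, Kim and Matsusaka \cite{JKKM} concern Fuchsian groups. In another direction, Bruinier and K\"uhn \cite{BrK} integrate Green's functions of Heegner divisors. We know of no analogue of Theorem \ref{thm-old} in higher rank.

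\subsection{Purpose of the article}
We extend Theorem \ref{thm-old} to all non-cocompact lattices, and we determine how far its growth condition can be relaxed.

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $D$ be its symmetric space, with a multiple of the Killing metric, volume element $d\mu$ and Laplacian $\Delta=-\operatorname{div}\nabla$. Let $\Gamma\subset G$ be any non-cocompact lattice, and put $X=\Gamma\backslash D$. A parabolic subgroup $P$ with unipotent radical $N_P$ is \emph{rational} if $\Gamma\cap N_P$ is a lattice in $N_P$. Let $\PP$ be the set of maximal proper rational parabolic subgroups. Its $\Gamma$-conjugacy classes are the \emph{cusps}. We write $Q\sim P$ for $\Gamma$-conjugacy and $h$ for the number of cusps, which is finite.

For $P\in\PP$ there is a function $y_P>0$ on $D$, unique up to a factor, such that
\[
y_P(px)=|\det(\operatorname{Ad}(p)|_{\operatorname{Lie}N_P})|\,y_P(x)\qquad(p\in P).
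\]
We choose the factors in any way for which $y_{\gamma P\gamma^{-1}}(\gamma x)=y_P(x)$ for $\gamma\in\Gamma$. With $\Gamma_P=\Gamma\cap P$, put
\[
b_P=|\nabla\log y_P|^2,\qquad t_P=b_P^{-1}\log y_P,\qquad v_P=\vol(\Gamma_P\backslash\{y_P>1\}).
\]
Here $b_P$ is a constant. We call $t_P$ the \emph{height} at $P$. Its gradient lines are geodesics, the \emph{rays to $P$}. The Eisenstein series and the Kronecker limit function at $P$ are
\begin{equation}\label{KLF}
E_P(x,s)=\sum_{Q\sim P}y_Q(x)^s,\qquad \K_P(x)=\lim_{s\downarrow1}\Bigl(\frac{\vol(X)}{v_P}E_P(x,s)-\frac s{s-1}\Bigr).
\end{equation}

Let $\A$ be the class of all $F$ with the following properties.
\begin{enumerate}
\item[($\A1$)] $F$ is a real $\Gamma$-invariant distribution on $D$, regarded as a distribution on $X$.
\item[($\A2$)] $\Delta F=\nu-k$, where $\nu$ is a distribution of compact support on $X$ and $k\in\R$.
\item[($\A3$)] $F$, which is smooth off the support of $\nu$, is integrable outside a compact subset of $X$.
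\end{enumerate}
The pairing $\pr\cdot\cdot$ extends $\int_X\varphi\psi\,d\mu$ to distributions, and $\int_XF\,d\mu$ means $\pr F1$. The main result is the following.

\begin{theorem}\label{thm-main}
Let $F\in\A$ and $P\in\PP$. Then $k=\pr\nu1/\vol(X)$. Along every ray to $P$, the function $F+kt_P$ converges exponentially fast to a limit $F(P)$, which does not depend on the ray, and
\begin{equation}\label{JR}
\frac1{\vol(X)}\int_XF\,d\mu=F(P)-\frac{\pr\nu{\K_P}}{b_P\vol(X)}.
\end{equation}
\end{theorem}

On $\HH^n$ one has $y_\infty=r^{n-1}$ and $b_\infty=(n-1)^2$. In the situation of Theorem \ref{thm-old}, we have $\K_\infty=-2\log(\eta_\infty r)+\mathrm{const}$, $\nu=4\pi\sum c_\ell\delta_{x_\ell}$ and $k=0$. Hence that theorem holds with $L^1$ in place of $L^2$, and the condition $\sum c_\ell=0$ is automatic. The case $k\ne0$ corresponds to modular forms of non-zero weight.

In higher $\Q$-rank, one can also leave $X$ in directions that lie between the cusps. To describe $F$ there, put
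\[
T(x)=\max\Bigl(1,\ \sup_{P\in\PP}t_P(x)\Bigr).
\]
This function on $X$ is comparable to $1$ plus the distance from a base point. A \emph{chamber} is the set of all $P\in\PP$ containing a given minimal rational parabolic subgroup; its cardinality is the $\Q$-rank. A chamber $\CC$ is \emph{adapted} to $x\in D$ if $t_Q(x)\le\theta T(x)$ for all $Q\notin\CC$. Here $\theta\in(0,1)$ is fixed so close to $1$ that every $x$ with $T(x)$ large has an adapted chamber (Proposition \ref{prop-heights}). Let $(Z_P)_{P\in\CC}$ be a centred Gaussian vector with the constant covariances $g_{PQ}=\nabla t_P\cdot\nabla t_Q$, and put
\[
w_P(x)=\Prob\Bigl(t_P(x)+\sqrt{2T(x)}\,Z_P>t_Q(x)+\sqrt{2T(x)}\,Z_Q\ \text{ for all }Q\in\CC\setminus\{P\}\Bigr).
\]

\begin{theorem}\label{thm-gauss}
Let $F\in\A$ with $k=0$. As $T(x)\to\infty$, uniformly in $x$ and in the adapted chamber $\CC$,
\[
F(x)=\sum_{P\in\CC}w_P(x)F(P)+O\bigl(T(x)^{-1/2}\bigr).
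\]
Equivalently,
\[
\frac1{\vol(X)}\int_XF\,d\mu=F(x)-\sum_{P\in\CC}w_P(x)\frac{\pr\nu{\K_P}}{b_P\vol(X)}+O\bigl(T(x)^{-1/2}\bigr).
\]
\end{theorem}

The values at the $h$ cusps can be prescribed freely, and in $\Q$-rank at least two the exponent $1/2$ in this statement cannot be increased (Remark \ref{rem-sharp}).

For example, let $\Gamma=\mathrm{SL}_3(\Z)$, with the metric for which $\operatorname{diag}(H_1,H_2,H_3)$ has squared length $\sum H_i^2$. There are two cusps $P_1,P_2$, and their Kronecker limit functions are essentially those of Efrat \cite{Ef}. If the shortest vectors of a unimodular lattice $x$ and of its dual have lengths $e^{-2t_1}$ and $e^{-2t_2}$, then
\[
F(x)=F(P_2)+\frac{F(P_1)-F(P_2)}{\sqrt{2\pi}}\int_{-\infty}^{(t_1-t_2)\sqrt{3/T}}e^{-z^2/2}\,dz+O(T^{-1/2}),\qquad T=\max(t_1,t_2).
\]

The next theorem allows poles at the cusps. It is an analogue of Nevanlinna's characterization of rational functions. Put $X_R=\{T\le R\}\subset X$, and let $P_1,\dots,P_h$ represent the cusps.

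\begin{theorem}\label{thm-poles}
Let $F$ satisfy $(\A1)$ and $(\A2)$, and let $R_0$ be large. Then
\begin{equation}\label{growth}
\liminf_{R\to\infty}\frac1R\int_{X_R\setminus X_{R_0}}\max(F,0)\,d\mu<\infty
\end{equation}
if and only if $F-\sum_ia_i\K_{P_i}\in\A$ for some real $a_1,\dots,a_h$. These numbers are unique, and they satisfy the valence formula $\pr\nu1=\vol(X)(k-\sum_ia_ib_{P_i})$. They all vanish if $\int_{X_R\setminus X_{R_0}}|F|\,d\mu=o(R)$.
\end{theorem}

Thus ($\A3$) may be replaced by the bound $o(R)$. It may not be replaced by $O(R)$: the function $F=\K_P$ obeys that bound, but it has $\nu=0$ and $k=b_P\neq0$.

Finally, the singularities may run off to infinity, provided the value at a cusp is taken as an average. Let $\omega_{P,t}(F)$ be the mean of $F$ over the horosphere $\Gamma_P\backslash\{t_P=t\}$.

\begin{theorem}\label{thm-measure}
Let $P\in\PP$ and $F\in L^1(X)$. Suppose that $\Delta F=\nu-k$ for a signed Radon measure $\nu$ with $T,\K_P\in L^1(|\nu|)$. Let $\psi\in C_c^\infty(\R)$ be non-negative with integral $1$. Then the limit
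\[
F(P):=\lim_{a\to\infty}\int_\R\psi(t-a)\bigl(\omega_{P,t}(F)+kt\bigr)dt
\]
exists, the integrals being absolutely convergent, and \eqref{JR} holds.
\end{theorem}

Following \cite{HIPT}, we express $F$ through a Green's function and study the latter at a cusp. In place of Fourier expansions and Kloosterman sums we use Brownian motion, along which every height decreases at mean speed $1$. The weight $w_P(x)$ approximates the probability that a path from $x$ returns to the compact part through the cusp $P$. Drift functions built from heights go back to Eskin and Margulis \cite{EM}; see also B\'enard and de Saxc\'e \cite{BS}. For the relation between Eisenstein series and the Martin boundary of $X$ below the spectrum, see Ji and MacPherson \cite{JM}.

\subsection{Outline of the article}
Section \ref{sec-back} contains background material. Section \ref{sec-green} constructs the Green operator, and Section \ref{sec-klf} relates it to $\K_P$. Theorem \ref{thm-main} is proved in Section \ref{sec-main}, and Theorems \ref{thm-gauss}--\ref{thm-measure} in Section \ref{sec-ext}. The estimates from reduction theory are postponed to Section \ref{sec-tech}, and a computation with Gaussian integrals to the Appendix.

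\section{Background material}\label{sec-back}
All functions are real. We write $\av\varphi=\pr\varphi1/\vol(X)$. The positive constants $C,c$ may change from line to line.

\subsection{Heights and horospheres}
We recall the horospherical decomposition at $P\in\PP$; see \cite{BJ}. There is a Riemannian submersion $x\mapsto(t_P(x),m(x))$ from $D$ onto $\R\times D_P$, whose fibres are the $N_P$-orbits. Here $\R$ has the metric $b_P\,dt^2$, and $D_P$ is a symmetric space which may have a Euclidean factor or be a point. The group $\Gamma_P$ preserves $t_P$ and acts on $D_P$ with a quotient $X_P$ of finite volume. On $N_P$-invariant functions,
\begin{equation}\label{radial}
\Delta=\Delta_0+\Delta_{D_P},\qquad\Delta_0=-b_P^{-1}\partial_t^2+\partial_t=-b_P\,y^2\partial_y^2\qquad(y=e^{b_Pt}).
\end{equation}
For $0<\vartheta<1$, define
\[
U_P(\vartheta)=\{x\in D:\ t_P(x)\ge1,\ \ t_Q(x)\le\vartheta\,t_P(x)\text{ for all }Q\neq P\}.
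\]
The following facts are derived from reduction theory in Section \ref{sec-tech}.

\begin{proposition}\label{prop-heights}
The heights have these properties.
\begin{enumerate}
\item[(H1)] We have $\Delta t_P=1$. There are finitely many $\Gamma$-classes of chambers. For each chamber, the matrix $(g_{PQ})$ is constant and positive definite.
\item[(H2)] For each $a$, the family of sets $\{t_P>a\}$ is locally finite. Moreover, $T\asymp1+d_X(x_0,\cdot)$ for fixed $x_0\in X$, and $T\in L^1(X)$.
\item[(H3)] For some $\theta<1$, every $x$ with $T(x)$ large has an adapted chamber.
\item[(H4)] Each ray to $P$ eventually stays in $U_P(\vartheta)$, for some $\vartheta<1$.
\item[(H5)] The space $D_P$ carries a $\Gamma_P$-equivariant family of heights, possibly empty, which satisfies \textup{(H1)--(H3)}. Let $T_P$ be the resulting function on $X_P$. For each $\vartheta<1$ and all $x\in U_P(\vartheta)$,
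\[
T_P(m(x))\le\max\Bigl(0,\sup_{Q\neq P}t_Q(x)\Bigr)+C,
\]
and every point of $N_Px$ lies within $Ce^{-cT(x)}$ of $(\Gamma\cap N_P)x$.
\end{enumerate}
\end{proposition}

The number $\Lambda=\max_Pb_P^{-1/2}$ is a Lipschitz constant for all $t_P$ and for $T$.

For a function $\varphi$ on $X$, let $\varphi_P(t,m)$ be its mean over the compact quotient $(\Gamma\cap N_P)\backslash N_P$. Then $\omega_{P,t}(\varphi)$ is the mean of $\varphi_P(t,\cdot)$ over $X_P$. The flow along the rays to $P$ identifies the probability measures on the different horospheres, and unfolding gives
\begin{equation}\label{unfold}
\int_X\varphi\sum_{Q\sim P}f(y_Q)\,d\mu=v_P\int_0^\infty f(y)\,\omega_{P,t}(\varphi)\,\frac{dy}{y^2}\qquad(y=e^{b_Pt}).
\end{equation}
By lifting geodesics of $D_P$ horizontally and applying (H2) to $X_P$, we get $T(x)\le C\,T_P(m(x))$ whenever $|t_P(x)|$ is bounded. Hence
\begin{equation}\label{moment}
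\omega_{P,t}(T)\text{ is finite and locally bounded in }t.
\end{equation}

\subsection{The heat semigroup}
Let $B_u$ be the diffusion on $D$ generated by $-\Delta$, and put $\Ht_u\varphi(x)=\E_x\varphi(B_u)$. The operators $\Ht_u$ commute with $G$. On $X$ they are symmetric and preserve means. For fixed $n$ we have the standard estimate
\begin{equation}\label{tail}
\Prob\Bigl(\sup_{u\le n}d(B_0,B_u)>R\Bigr)\le Ce^{-cR^2}.
\end{equation}
By (H1), It\^o's formula and L\'evy's theorem, for every chamber $\CC$,
\begin{equation}\label{BM}
\bigl(t_P(B_u)+u\bigr)_{P\in\CC}\ \text{ is a Euclidean Brownian motion with covariance }2u\,(g_{PQ}).
\end{equation}
Let $\Ht^0_u$ and $\Ht^P_u$ be the semigroups of the two summands in \eqref{radial}. For bounded $\varphi$ on $X$,
\begin{equation}\label{intertwine}
(\Ht_u\varphi)_P=(\Ht_u^0\otimes\Ht_u^P)\varphi_P.
\end{equation}

We use Harris' theorem in the following form \cite{HM}. Let $A$ be a Markov operator, and let $V\ge1$ satisfy $AV\le\gamma V+C$ with $\gamma<1$. Suppose that, on each sublevel set of $V$, the transition probabilities dominate a common non-zero measure. Then $A$ has a unique invariant probability measure $\mu_*$, and $|A^j\varphi-\mu_*(\varphi)|\le Ce^{-cj}\|\varphi\|_\infty V$.

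\section{The Green operator}\label{sec-green}
We first show that the heat flow from $x$ is close to equilibrium soon after time $T(x)$.

\begin{proposition}\label{prop-mixing}
For every $\varepsilon>0$ there are $C,c>0$ such that, for all bounded $\varphi$ on $X$,
\[
|\Ht_u\varphi(x)-\av\varphi|\le C\|\varphi\|_\infty\min\bigl(1,e^{-c(u-(1+\varepsilon)T(x))}\bigr).
\]
The same holds on $X_P$, with $T_P$ in place of $T$.
\end{proposition}

\begin{proof}
We use only (H1)--(H3), so the proof covers $X_P$ as well. Choose $\delta>0$ with $1-\Lambda^2\delta>(1+\varepsilon)^{-1}$, and put $V=e^{\delta T}$. If $T(x)$ is large and $\CC$ is adapted to $x=B_0$, then
\[
T(B_n)\le\max\Bigl(\max_{P\in\CC}t_P(B_n),\ \theta T(x)+\Lambda d(x,B_n)\Bigr).
\]
By \eqref{tail} and \eqref{BM},
\[
\Ht_nV(x)\le|\CC|\,e^{-n\delta(1-\Lambda^2\delta)}V(x)+C_nV(x)^\theta.
\]
Fix $n$ so large that the coefficient of $V(x)$ is at most $\gamma/2$, where $\gamma=e^{-n\delta/(1+\varepsilon)}$. Then
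\begin{equation}\label{drift}
\Ht_nV\le\gamma V\ \text{ outside a compact set},\qquad\Ht_nV\le\gamma V+C\ \text{ on }X.
\end{equation}
The sublevel sets of $V$ are compact, and the heat kernel of $D$ is positive and continuous. Harris' theorem therefore gives $|\Ht_u\varphi-\av\varphi|\le Ce^{-cu}\|\varphi\|_\infty V$.

Now let $j=\lceil(1+\varepsilon)T(x)/n\rceil$. Iterating \eqref{drift} yields $\Ht_{jn}V(x)\le\gamma^jV(x)+C\le1+C$. So for $u\ge jn$,
\[
|\Ht_u\varphi(x)-\av\varphi|\le\Ht_{jn}|\Ht_{u-jn}\varphi-\av\varphi|(x)\le Ce^{-c(u-jn)}\|\varphi\|_\infty.
\]
For $u<jn$, the trivial bound $2\|\varphi\|_\infty$ suffices.
\end{proof}

For bounded $\varphi$ we can now define
\begin{equation}\label{green}
\G\varphi=\int_0^\infty(\Ht_u\varphi-\av\varphi)\,du,\qquad\text{since}\quad\int_0^\infty|\Ht_u\varphi-\av\varphi|\,du\le C\|\varphi\|_\infty T.
\end{equation}
The function $\G\varphi$ is integrable with mean zero. For $\varphi\in C_c^\infty(X)$ we have $\Delta\G\varphi=\G\Delta\varphi=\varphi-\av\varphi$, so $\G\varphi$ is smooth.

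\begin{lemma}\label{lem-exhaust}
There is a positive $\Psi\in C^2(X)$ such that $\Psi-T$, $\nabla\Psi$ and $\Delta\Psi$ are bounded, and $\Delta\Psi\ge c_0>0$ outside a non-empty compact set $S_0$.
\end{lemma}

\begin{proof}
Take $n$ as in \eqref{drift}, and put $\Psi=n^{-1}\int_0^n\Ht_uT\,du$. By \eqref{tail}, both $\Psi-T$ and $\Delta\Psi=(T-\Ht_nT)/n$ are bounded. The latter is locally Lipschitz. Elliptic estimates on unit balls of $D$ show that $\Psi$ is $C^2$ with bounded gradient. By convexity and \eqref{drift}, $e^{\delta\Ht_nT}\le\Ht_nV\le\gamma e^{\delta T}$ outside a compact set. This gives the lower bound for $\Delta\Psi$.
\end{proof}

Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $R\ge1$, the functions $\chi_R=\chi(\Psi/R)$ have compact support and satisfy $|\nabla\chi_R|+|\Delta\chi_R|\le C/R$. The next lemma is a classical consequence.

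\begin{lemma}\label{lem-max}
\textup{(a)} If $f\in L^1(X)$ and $\Delta f$ is a finite signed measure, then $\pr{\Delta f}1=0$.

\textup{(b)} If $f\in C^2(X)\cap L^1(X)$ and $\Delta f\le0$ outside a non-empty compact set $S$, then $\sup_Xf=\max_Sf$. In particular, integrable harmonic functions are constant.
\end{lemma}

\begin{proof}
Part (a) follows from $\pr{\Delta f}{\chi_R}=\pr f{\Delta\chi_R}\to0$. For (b), let $M>\max_Sf$. The function $f_1=\max(f-M,0)$ is integrable and subharmonic, so $-\Delta f_1$ is a positive measure. The same computation shows that its mass is zero. Thus $f_1\ge0$ is harmonic and vanishes on $S$, which forces $f_1=0$.
\end{proof}

\section{Kronecker's limit formula}\label{sec-klf}
The continuation of $E_P$ is part of Langlands' theory \cite{La}. We obtain the limit \eqref{KLF} directly, together with the identity behind Theorem \ref{thm-main}. For $a\in\R$, put
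\[
\Theta_{P,a}=\sum_{Q\sim P}\max(y_Q-e^{b_Pa},0).
\]
This is a locally finite sum, and it vanishes on $X_a$.

\begin{proposition}\label{prop-klf}
The limit \eqref{KLF} exists locally uniformly, and $\Delta\K_P=-b_P$. For $a\in\R$ and $\varphi\in C_c(X)$,
\begin{equation}\label{horo}
\omega_{P,a}(\G\varphi)+a\av\varphi=\Bigl\langle\varphi,\ \frac{\K_P}{b_P\vol(X)}-\frac{\Theta_{P,a}}{b_Pv_P}\Bigr\rangle.
\end{equation}
Moreover, $\K_P-\vol(X)v_P^{-1}\Theta_{P,a}\in L^1(X)$.
\end{proposition}

\begin{proof}
We omit the index $P$. Let $s>1$, $\lambda=bs(s-1)$ and $Y=e^{ba}$, and put $\kappa_s(y)=\min\bigl((y/Y)^s,(y/Y)^{1-s}\bigr)$. The solutions of $(\Delta_0+\lambda)f=0$ are spanned by $y^s$ and $y^{1-s}$. So for bounded $f=f(y)$ the resolvent is
\[
\int_0^\infty e^{-\lambda u}\,\Ht_u^0f(Y)\,du=\frac Y{b(2s-1)}\int_0^\infty\kappa_s(y)f(y)\,\frac{dy}{y^2}.
\]
We take $f(y)=\omega_t(\varphi)$. By \eqref{unfold} and \eqref{intertwine}, the function $R_s=\sum_{Q\sim P}\kappa_s(y_Q)$ is integrable, and
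\[
\pr\varphi{R_s}=\frac{vb(2s-1)}Y\int_0^\infty e^{-\lambda u}\,\omega_a(\Ht_u\varphi)\,du.
\]
Next, $E(\cdot,s)=Y^sR_s+\Theta^{(s)}$, with the locally finite sum
\[
\Theta^{(s)}=\sum_{Q\sim P,\ y_Q>Y}\bigl(y_Q^s-Y^{2s-1}y_Q^{1-s}\bigr).
\]
In particular $E(\cdot,s)$ converges. It does so locally uniformly, because the $\log y_Q$ are uniformly Lipschitz. Let $e_s$ be the expression in parentheses in \eqref{KLF}. We obtain
\begin{align*}
\pr\varphi{e_s}={}&\frac{\vol(X)}v\pr\varphi{\Theta^{(s)}}+\Bigl(\frac{(2s-1)Y^{s-1}}{s(s-1)}-\frac s{s-1}\Bigr)\pr\varphi1\\
&+b\vol(X)(2s-1)Y^{s-1}\int_0^\infty e^{-\lambda u}\,\omega_a(\Ht_u\varphi-\av\varphi)\,du.
\end{align*}
Let $s\downarrow1$. Then $\Theta^{(s)}\to\Theta_a$ locally uniformly, and the coefficient of $\pr\varphi1$ tends to $\log Y=ba$. By Proposition \ref{prop-mixing} and \eqref{moment}, the last integral tends to $\omega_a(\G\varphi)$, uniformly for $\|\varphi\|_\infty\le1$. Hence $e_s$ converges in $L^1_{\mathrm{loc}}$, and its limit satisfies \eqref{horo}.

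Since $\Delta e_s=-\lambda e_s-bs^2$, elliptic regularity gives locally uniform convergence and $\Delta\K=-b$. The last assertion holds because the left side of \eqref{horo} is $O(\|\varphi\|_\infty)$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}
In higher $\Q$-rank the horospheres are not compact. We show that, near the rays to $P$, the function $\G\varphi$ is nevertheless close to its horospherical mean.

\begin{proposition}\label{prop-block}
Let $\varphi\in C_c^\infty(X)$ and $0<\vartheta<1$. Uniformly for $P\in\PP$ and $x\in U_P(\vartheta)$,
\[
\G\varphi(x)+\av\varphi\,t_P(x)=\frac{\pr\varphi{\K_P}}{b_P\vol(X)}+O(e^{-cT(x)}).
\]
\end{proposition}

\begin{proof}
There are finitely many cusps, so we may fix $P$. Let $\varphi$ be supported in $X_a$. We may assume that $t=t_P(x)=T(x)$ is large, and we write $m=m(x)$. By \eqref{horo}, it suffices to prove that $\G\varphi(x)=\omega_{P,t}(\G\varphi)+O(e^{-ct})$.

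By \eqref{green} and the interior gradient estimate, $|\nabla\G\varphi|\le Ct$ on the unit ball around $x$. Thus (H5) gives $\G\varphi(x)=(\G\varphi)_P(t,m)+O(e^{-ct})$. Let $\Pi$ denote the mean over $X_P$. By \eqref{intertwine},
\[
(\G\varphi)_P(t,m)-\omega_{P,t}(\G\varphi)=\int_0^\infty\bigl(\Ht^0_u\otimes(\Ht_u^P-\Pi)\bigr)\varphi_P(t,m)\,du,
\]
where \eqref{moment} and \eqref{green} justify the interchange of integrals. We split the integral at $u=\vartheta_1t$, with $\vartheta_1=(1+\vartheta)/2$.

The function $\varphi_P(t',\cdot)$ vanishes for $t'>a$. For $u\le\vartheta_1t$, the integrand is therefore bounded in absolute value by $2\|\varphi\|_\infty\Prob_x(t_P(B_u)\le a)$. By \eqref{BM}, this is $O(e^{-ct})$.

For $u\ge\vartheta_1t$ we apply Proposition \ref{prop-mixing} on $X_P$, choosing $\varepsilon$ with $(1+\varepsilon)\vartheta<\vartheta_1$. By (H5) we have $T_P(m)\le\vartheta t+C$. So the integrand is $O(e^{-c(u-(1+\varepsilon)\vartheta t)})$. Both parts of the integral are exponentially small in $t$.
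\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The assertions are linear in $F$. If $F$ has compact support, then $\nu=\Delta F$, $k=0=\pr\nu1$ and $F(P)=0$. In this case \eqref{JR} follows from $\pr{\Delta F}{\K_P}=-b_P\pr F1$.

After subtracting such a distribution, we may assume that $F$ is smooth, so that $\nu=\varphi\in C_c^\infty(X)$. Lemma \ref{lem-max}(a) gives $k=\av\varphi$. The function $F-\G\varphi$ is then harmonic and integrable. By Lemma \ref{lem-max}(b),
\begin{equation}\label{repr}
F=\av F+\G\varphi.
\end{equation}
By (H4) and Proposition \ref{prop-block}, along every ray to $P$ the function $F+kt_P$ converges exponentially fast to $\av F+\pr\varphi{\K_P}/(b_P\vol(X))$. This is \eqref{JR}.
\end{proof}

\section{Extensions of the main theorem}\label{sec-ext}

\subsection{The formula between the cusps}

\begin{proof}[Proof of Theorem \ref{thm-gauss}]
We may change $F$ on a compact set, and so assume that it is smooth. It is bounded by Lemma \ref{lem-max}(b). Put $\vartheta=(3+\theta)/4$. By \eqref{repr} and Proposition \ref{prop-block},
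\begin{equation}\label{cone}
F=F(P)+O(e^{-cT})\quad\text{on }U_P(\vartheta).
\end{equation}
Let $T_0=T(x)$ be large, and let $\CC$ be adapted to $x$. For $z\in D$, write $\mathbf t(z)=(t_P(z))_{P\in\CC}$, and let $M(z)$ be the largest coordinate of this vector. Then $M(x)=T_0$. With the functions $W_P$ of Lemma \ref{lem-gauss}, put
\[
\Phi(z)=F(z)-\sum_{P\in\CC}F(P)\,W_P(\mathbf t(z)).
\]
By Lemma \ref{lem-gauss}(i), we have to show that $\Phi(x)=O(T_0^{-1/2})$.

Fix a small $\varepsilon>0$ and then a large $R$, both independent of $x$ and $\CC$. The function $\Phi$ is bounded, and by (H1) it is harmonic on $\{M>R/2\}$. Start $B$ at $x$, and put $M_j=M(B_j)$ for integers $j\ge0$. Let $J$ be the first $j$ such that $M_j\le R$, or such that all coordinates of $\mathbf t(B_j)$ but one are at most $M_j/2$. By \eqref{BM}, $J$ is almost surely finite.

If $J=0$, then $x$ lies in some $U_P(\vartheta)$, and \eqref{cone} and Lemma \ref{lem-gauss}(ii) give $\Phi(x)=O(e^{-cT_0})$. So we assume $J\ge1$. We shall bound every error by a sum of the form
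\[
\Sigma(c)=\E\sum_{j<J}e^{-cM_j}.
\]

\emph{Step 1: $\Sigma(c)=O(T_0^{-1/2})$ for every $c>0$.}
For $j\le T_0/2$, the probability that $M_j\le T_0/4$ is exponentially small in $T_0$. Hence so is the contribution of these $j$.

If $j<J$, there are distinct $P,Q\in\CC$ with $t_P(B_j),t_Q(B_j)\in[0,M_j]$. Given $t_P(B_j)$, the variable $t_Q(B_j)$ is Gaussian with variance $\asymp j$. So the terms with $j>T_0/2$ contribute at most
\[
\sum_{P\ne Q}\ \sum_{j>T_0/2}\E\,e^{-\frac c2(|t_P(B_j)|+|t_Q(B_j)|)}\le CT_0^{-1/2}\sum_{P\in\CC}\sum_{j\ge0}\E\,e^{-\frac c2|t_P(B_j)|}.
\]
The last sum is bounded, because a random walk with drift $-1$ makes a bounded expected number of visits to any unit interval.

\emph{Step 2: $|\Phi(x)-\E\,\Phi(B_J)|\le C\Sigma(c)$.}
Suppose $M(z)>R$. By \eqref{tail}, a path from $z$ leaves $\{M>R/2\}$ before time $1$ with probability $O(e^{-cM(z)})$. Optional stopping gives $|\Ht_1\Phi(z)-\Phi(z)|\le Ce^{-cM(z)}$. Now sum the increments $\Phi(B_{j+1})-\Phi(B_j)$ over $j<J$.

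\emph{Step 3: the heights outside $\CC$ stay behind.}
For $j<J$, choose measurably a chamber $\CC_j$ adapted to $B_j$, with $\CC_0=\CC$. Call $j<J$ \emph{good} if $d(B_j,B_{j+1})\le\varepsilon M_j$ and
\[
|t_P(B_l)-t_P(B_j)+l-j|\le\varepsilon M_j\qquad(P\in\CC\cup\CC_j,\ \ j\le l\le j+2M_j).
\]
Given the path up to time $j$, this fails with probability $O(e^{-cM_j})$, by \eqref{tail}, \eqref{BM} and the maximal inequality. So all $j<J$ are good outside an event of probability $O(\Sigma(c))$.

Assume that all $j<J$ are good. Taking $l=j+\lfloor2M_j\rfloor$ gives $M_l\le R$, so $J\le j+2M_j$. Consequently
\begin{equation}\label{follow}
|M_l-M_j+l-j|\le\varepsilon M_j\qquad(j<l\le J).
\end{equation}
In particular, $M_l\le2M_j$ and $M_J\ge M_{J-1}/2\ge1$. We claim that
\begin{equation}\label{behind}
t_Q(B_l)\le\vartheta M_l\qquad(Q\notin\CC,\ \ 0\le l\le J).
\end{equation}
Note that \eqref{behind} implies $T(B_l)=M_l$.

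We argue by induction on $l$, the case $l=0$ being clear. Let $j<l$ be the largest index with $Q\notin\CC_j$. By induction $T(B_j)=M_j$, so $t_Q(B_{j+1})\le(\theta+\Lambda\varepsilon)M_j$. Either $j+1=l$, or $j+1$ is good and $Q\in\CC_{j+1}$. In both cases,
\[
t_Q(B_l)\le\bigl(\theta+(\Lambda+2)\varepsilon\bigr)M_j+1-(l-j).
\]
For small $\varepsilon$ and large $R$, this and \eqref{follow} give
\[
M_l-t_Q(B_l)\ge\bigl(1-\theta-(\Lambda+3)\varepsilon\bigr)M_j-1\ge\tfrac{1-\theta}2M_j\ge\tfrac{1-\theta}4M_l,
\]
which is \eqref{behind}.

\emph{Step 4: conclusion.}
Assume again that all $j<J$ are good. If $M_J>R$, then \eqref{behind} and the definition of $J$ show that $B_J\in U_P(\vartheta)$ for some $P\in\CC$. By \eqref{cone} and Lemma \ref{lem-gauss}(ii),
\[
|\Phi(B_J)|\le Ce^{-cM_J}\le Ce^{-cM_{J-1}/2}.
\]
If $M_J\le R$, the same estimate holds because $\Phi$ is bounded. Adding the exceptional event, we get $\E|\Phi(B_J)|\le C\Sigma(c')$ for some $c'>0$. Steps 1 and 2 now finish the proof.
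\end{proof}

\subsection{Poles at the cusps}

\begin{proof}[Proof of Theorem \ref{thm-poles}]
By Proposition \ref{prop-klf}, $\K_P$ differs from $\vol(X)v_P^{-1}\Theta_{P,0}$ by an integrable function. For measurable $\Omega\subset X$, formula \eqref{unfold} gives
\[
\int_{X_R\cap\Omega}\Theta_{P,0}\,d\mu=b_Pv_P\int_0^R(1-e^{-b_Pt})\,\omega_{P,t}(\mathbf 1_{X_R\cap\Omega})\,dt.
\]
Let $\Omega_i$ be the image in $X$ of the set on which $t_{P_i}$ exceeds $1$ and all other heights. These sets are disjoint. By (H4) and dominated convergence, the proportion of $\Gamma_P\backslash\{t_P=t\}$ on which $t_P$ exceeds all other heights tends to $1$ as $t\to\infty$. On this part, $T=t$. Therefore
\begin{equation}\label{orders}
\int_{X_R}|\K_P|\,d\mu=O(R),\qquad\lim_{R\to\infty}\frac1R\int_{X_R\cap\Omega_i}\K_{P_j}\,d\mu=\delta_{ij}\,b_{P_j}\vol(X).
\end{equation}
This shows that \eqref{growth} is necessary, that the $a_i$ are unique, and that they vanish under the bound $o(R)$. The valence formula is the first assertion of Theorem \ref{thm-main} for $F-\sum a_i\K_{P_i}$.

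Now assume \eqref{growth}. We may suppose that $F$ is smooth. Subtracting $\G\nu$ and a multiple of $\K_{P_1}$ preserves \eqref{growth}, so we may even suppose that $F$ is harmonic on $X$.

We first make the growth condition two-sided. Let $\xi$ be smooth and convex, with $\xi'=-1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$. Then $F$ is orthogonal to
\[
-\Delta\bigl(R\,\xi(\Psi/R)\bigr)=-\xi'(\Psi/R)\,\Delta\Psi+R^{-1}\xi''(\Psi/R)|\nabla\Psi|^2.
\]
This function is uniformly bounded and supported in $\{\Psi\le2R\}$. Outside $S_0$ it is non-negative, and it is at least $c_0$ on $\{\Psi\le R\}\setminus S_0$. Hence
\[
\int_{\Psi\le R}\max(-F,0)\,d\mu\le C\int_{\Psi\le2R}\max(F,0)\,d\mu+C.
\]
So $\int_{\Psi\le2R}|F|\,d\mu=O(R)$ along some sequence $R\to\infty$.

Let $\varphi\in C_c^\infty(X)$ be orthogonal to $1,\K_{P_1},\dots,\K_{P_h}$, and put $f=\G\varphi$. By Theorem \ref{thm-main}, $f(P)=0$ for all $P$. By Theorem \ref{thm-gauss}, $f\to0$ at infinity. Since $f$ is harmonic there, $\nabla f\to0$ as well. Along our sequence,
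\[
0=\pr F{\Delta(\chi_Rf)}=\pr F\varphi+O\Bigl(\sup_{\Psi\ge R}(|f|+|\nabla f|)\cdot\frac1R\int_{\Psi\le2R}|F|\,d\mu\Bigr)=\pr F\varphi+o(1).
\]
Thus $\pr F\varphi=0$ for all such $\varphi$, and $F$ is a linear combination of $1,\K_{P_1},\dots,\K_{P_h}$.
\end{proof}

\begin{remark}\label{rem-sharp}
By \eqref{orders}, the functions $1,\K_{P_1},\dots,\K_{P_h}$ are linearly independent. So, for suitable $\varphi\in C_c^\infty(X)$ of mean zero, $F=\G\varphi$ takes any prescribed values at the cusps.

Suppose that the $\Q$-rank is at least two, and let $F$ have the value $1$ at $P$ and $0$ at the other cusps. The members of a chamber $\CC\ni P$ belong to distinct cusps. There are points $x$, with $\CC$ adapted to $x$ and $T(x)\to\infty$, at which all heights in $\CC$ equal $T(x)+O(1)$ (take $H\in\R_{>0}\,\rho$ in Section \ref{sec-tech}). Rescaling $y_P$ shifts $t_P$ by a constant. This leaves $F(P)$ unchanged, but it changes $w_P(x)$ by an amount $\asymp T(x)^{-1/2}$. Hence the error in Theorem \ref{thm-gauss} cannot be $o(T^{-1/2})$ for both normalizations.
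\end{remark}

\subsection{Non-compact singular sets}

\begin{proof}[Proof of Theorem \ref{thm-measure}]
Let $\nu$ be any signed measure with $T\in L^1(|\nu|)$. By Proposition \ref{prop-mixing} and the symmetry of $\Ht_u$, the integral \eqref{green} defines a function $\G\nu\in L^1(X)$ of mean zero. It satisfies $\|\G\nu\|_1\le C\pr{|\nu|}T$ and $\pr{\G\nu}\varphi=\pr\nu{\G\varphi}$ for bounded $\varphi$. In particular, $\Delta\G\nu=\nu-\av\nu$. Lemma \ref{lem-max} gives $k=\av\nu$ and $F=\av F+\G\nu$. By linearity, we may assume that $\nu\ge0$ and $F=\G\nu$.

We need a lower bound. Let $0\le\varphi\in C_c^\infty(X)$. Since $\Delta\G\varphi\ge-\av\varphi$, the mean value inequality and the $L^1$ bound give $\G\varphi\ge-C\pr\varphi T$ on $S_0$. Applying Lemma \ref{lem-max}(b) to $-\G\varphi-c_0^{-1}\av\varphi\,\Psi$, and then using duality, we obtain
\begin{equation}\label{lower}
\G\varphi\ge-C\pr\varphi T\,T,\qquad\G\nu\ge-C\pr\nu T\,T\qquad\text{on }X.
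\end{equation}

The measure $\int\psi(t-a)\,\omega_{P,t}\,dt$ has a smooth density $\varrho\ge0$ on $X$, with $\pr\varrho T<\infty$, by \eqref{unfold} and \eqref{moment}. Write $\varrho=\sum_j\varrho_j$ as a locally finite sum with $0\le\varrho_j\in C_c^\infty(X)$. The series $\sum_j\G\varrho_j$ converges to $\G\varrho$ in $L^1$, and by elliptic regularity it converges locally uniformly. By \eqref{lower}, we may sum the identities $\pr F{\varrho_j}=\pr\nu{\G\varrho_j}$ using monotone convergence. This gives $\pr F\varrho=\pr\nu{\G\varrho}$ in $(-\infty,\infty]$.

Formula \eqref{horo} identifies $\G\varrho$, and the last equality becomes
\[
\int_\R\psi(t-a)\bigl(\omega_{P,t}(F)+kt\bigr)dt=\frac{\pr\nu{\K_P}}{b_P\vol(X)}-\frac1{b_Pv_P}\Bigl\langle\nu,\int_\R\psi(t)\,\Theta_{P,a+t}\,dt\Bigr\rangle.
\]
The right side is less than $+\infty$, so both sides are finite. In particular, $F\varrho$ is integrable. As $a\to\infty$, the function in the last pairing decreases to $0$ pointwise. Dominated convergence completes the proof.
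\end{proof}

\section{Technical lemmas}\label{sec-tech}
Here we prove Proposition \ref{prop-heights}, beginning with the arithmetic case. To include Levi quotients, we let $\mathbf G$ be a connected reductive $\Q$-group and $\Gamma\subset\mathbf G(\Q)$ an arithmetic subgroup. We let $D$ be the symmetric space of $\mathbf G$ modulo its $\Q$-split centre. The metric comes from the Killing form of a semisimple $\Q$-group of which $\mathbf G$ is a Levi subgroup, possibly the whole group. If $\mathbf G$ has no proper rational parabolic subgroup, then $X$ is compact, $T=1$, and there is nothing to prove.

Fix a minimal rational parabolic subgroup and a maximal $\Q$-split torus in it. Let $o\in D$ be a point whose Cartan involution preserves this torus. Let $\mathfrak a$ be the Lie algebra of the torus modulo the split centre, identified with its dual. We write $\alpha_i$ for the simple roots, $\mathfrak a^+$ for the closed positive chamber, and $2\rho$ for the sum of the positive roots with multiplicities. Let $P_i$ be the standard maximal parabolic subgroup whose nilradical $\mathfrak n_i$ contains the root $\alpha_i$. Let $\beta_i$ be the sum of the roots in $\mathfrak n_i$, and put $\ell_i=\beta_i/|\beta_i|^2$. Then
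\begin{equation}\label{roots}
\ell_i(\alpha_j)=0\ \ (j\neq i),\qquad\ell_i(\alpha_i)>0,\qquad\ell_i(2\rho)=1.
\end{equation}
The last equality holds because $2\rho-\beta_i$ lies in the span of the $\alpha_j$ with $j\ne i$. Write $\alpha_i=\sum_jc_{ij}\ell_j$. Evaluating at $\alpha_j$ and at $2\rho$ gives
\begin{equation}\label{cartan}
c_{ij}\le0\ \ (j\neq i),\qquad\sum_jc_{ij}=\alpha_i(2\rho)>0.
\end{equation}

We use the following standard facts \cite{Bo,BJ}. There are finitely many $\Gamma$-classes of rational parabolic subgroups. Finitely many Siegel sets cover $X$, and each lies within bounded distance of a sector $\exp(\mathfrak a^+)o$ of the above kind. The horospherical coordinate $H:D\to\mathfrak a$ is a Riemannian submersion, the volume density is $e^{-2\rho(H)}$, and $\Delta$ acts on functions of $H$ as $\Delta_{\mathfrak a}+\partial_{2\rho}$. Finally, $t_{P_i}=\ell_i(H)+\mathrm{const}$.

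\begin{lemma}\label{lem-sector}
Properties \textup{(H1)--(H4)} hold for arithmetic groups. More precisely, there is $\theta_0\in(0,1)$ such that, for $H\in\mathfrak a^+$ and all $Q\in\PP$ other than the $P_i$,
\begin{equation}\label{sector}
t_Q(\exp(H)o)\le\theta_0\max_j\ell_j(H)+C.
\end{equation}
\end{lemma}

\begin{proof}
Property (H1) follows from \eqref{roots} and the facts just quoted.

Let $V_i$ be the rational $\mathbf G$-submodule of $\bigwedge^{\dim\mathfrak n_i}\mathfrak g$ generated by the line $\bigwedge^{\mathrm{top}}\mathfrak n_i$. Fix a $\Gamma$-stable lattice in $V_i(\Q)$ and a norm invariant under the stabilizer of $o$. Every $Q\in\PP$ is rationally conjugate to some $P_i$. Let $e_Q$ be a primitive lattice vector in the line $\bigwedge^{\mathrm{top}}\operatorname{Lie}N_Q\subset V_i$; this line determines $Q$. The product $y_Q(go)\,\|g^{-1}e_Q\|$ is independent of $g$ and depends only on the $\Gamma$-class of $Q$. Hence $y_Q(go)\asymp\|g^{-1}e_Q\|^{-1}$ uniformly. This gives the local finiteness in (H2).

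The module $V_i$ is obtained from $e_{P_i}$ by applying the enveloping algebra of the nilradical opposite to $\mathfrak n_i$. So the weight $\beta_i$ occurs only on the line of $e_{P_i}$, and every other weight is at most $\beta_i-\alpha_i$ on $\mathfrak a^+$. If $Q\neq P_i$, then $e_Q$ has a non-zero component of one of these other weights. Its norm is bounded below, since the weight decomposition is rational. Therefore $\log y_Q(\exp(H)o)\le(\beta_i-\alpha_i)(H)+C$. For small $\varepsilon>0$ it follows that
\[
t_Q(\exp(H)o)\le(\ell_i-\varepsilon\alpha_i)(H)+C.
\]
By \eqref{cartan}, $\ell_i-\varepsilon\alpha_i$ is a combination of the $\ell_j$ with non-negative coefficients whose sum is less than $1$. This proves \eqref{sector}.

On $\mathfrak a^+$ we have $\ell_j\ge0$ and $\max_j\ell_j(H)\asymp|H|$. By \eqref{sector},
\begin{equation}\label{Tsector}
T(\exp(H)o)=\max_j\ell_j(H)+O(1).
\end{equation}
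The covering by Siegel sets now gives the rest of (H2), and also (H3) for every $\theta$ close enough to $1$.

For $j\neq i$, put $q_j=\ell_j(\beta_i)\ge0$. Then $1-q_j=\ell_j(2\rho-\beta_i)>0$. On the ray $\exp(u\beta_i)o$ we have $\ell_i=u$ and $\ell_j=q_ju$. All rays to $P_i$ stay at bounded distance from this one, so \eqref{sector} gives (H4).
\end{proof}

\begin{lemma}\label{lem-levi}
Property \textup{(H5)} holds for arithmetic groups.
\end{lemma}

\begin{proof}
The group $\Gamma_P$ acts on $D_P$ through an arithmetic subgroup of the Levi quotient of $P$. So Lemma \ref{lem-sector} gives (H1)--(H3) for $X_P$.

For bounded $T(x)$, the two estimates in (H5) follow from (H2). Let $x\in U_P(\vartheta)$ with $T(x)$ large. After a translation by $\Gamma$, we have $x=\exp(H)go$, where $H\in\mathfrak a^+$ belongs to one of the finitely many sectors and $g$ lies in a fixed compact set. By \eqref{sector}, $P$ is one of the $P_i$. Moreover, $\ell_i(H)=T(x)+O(1)$ and $\ell_j(H)\le\ell_i(H)$ for all $j$.

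The point $m(x)$ lies within bounded distance of $\exp(H')m(o)$, where $H'=H-\ell_i(H)\beta_i$ is in the positive chamber of the Levi quotient. Let $\ell_j'$, for $j\ne i$, be the linear forms belonging to that group. By \eqref{roots}, the restriction of $\ell_j$ to $\beta_i^\perp$ is a multiple of $\ell'_j$. Evaluating at $2\rho-\beta_i$ shows that the factor is $1-q_j$. Hence
\[
\ell_j(H)=q_j\,\ell_i(H)+(1-q_j)\,\ell_j'(H').
\]
Since $\ell_j(H)\le\ell_i(H)$, we get $\ell'_j(H')\le\ell_j(H)=t_{P_j}(x)+O(1)$. Now \eqref{Tsector} for $X_P$ gives the bound on $T_P(m(x))$.

By \eqref{cartan}, we have $\alpha_i(H)\ge\alpha_i(2\rho)\,\ell_i(H)\ge cT(x)$. Every root in $\mathfrak n_i$ is at least $\alpha_i$ on $\mathfrak a^+$. So for $n$ in a compact subset of $N_P$, the element $g^{-1}\exp(-H)\,n\exp(H)g$ is within $O(e^{-cT(x)})$ of the identity. Thus $d(nx,x)=O(e^{-cT(x)})$. This suffices, because $\Gamma\cap N_P$ is cocompact in $N_P$.
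\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-heights}]
The lattice $\Gamma$ has finite index in a product of irreducible lattices \cite[Chapter V]{Ra}. By Margulis' theorem \cite{Ma}, each factor is cocompact, or lies in a group of real rank one, or is arithmetic for a $\Q$-structure on its ambient group.

A cocompact factor has no heights, and the arithmetic factors are covered by Lemmas \ref{lem-sector} and \ref{lem-levi}. In real rank one, there are finitely many cusps, and for large $a$ the horoballs $\{t_P>a\}$ are disjoint, with a complement that is compact modulo the lattice \cite{GR}. In this case chambers are singletons, $D_P$ is a point, and the $N_P$-orbits contract exponentially along the rays. So (H1)--(H5) hold.

For a product, the heights are those of the factors, chambers are unions of chambers, and $T$ is the maximum of the functions $T$ of the factors. If $P$ comes from one factor, then $D_P$ is the product of the corresponding space for that factor with the remaining factors of $D$. Hence (H1)--(H5) pass to products. They also pass to subgroups of finite index, and they are unaffected by bounded changes of the heights. This proves the Proposition.
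\end{proof}

\appendix
\section{Identities involving Gaussian integrals}
Fix a chamber $\CC$ and its Gaussian vector $Z$. For $\mathbf t=(t_P)\in\R^\CC$, put $M=\max_Pt_P$. For $v>0$, let $A_P(v)$ be the event that $t_P+vZ_P>t_Q+vZ_Q$ for all $Q\ne P$.

\begin{lemma}\label{lem-gauss}
There are functions $W_P:\R^\CC\to[0,1]$ which on $\{M>0\}$ are smooth and are annihilated by $\mathcal L=\sum g_{QQ'}\partial_Q\partial_{Q'}-\sum\partial_Q$, and which satisfy the following for $M\ge1$.
\begin{enumerate}
\item[(i)] $W_P(\mathbf t)=\Prob\bigl(A_P(\sqrt{2M})\bigr)+O(M^{-1/2})$.
\item[(ii)] If $t_Q\le M/2$ for all $Q\ne P$, then $W_Q(\mathbf t)=\delta_{PQ}+O(e^{-cM})$ for all $Q\in\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_u(\mathbf t,\cdot)$ be the density of $(t_Q-u+\sqrt{2u}\,Z_Q)_{Q\in\CC}$. This is the heat kernel of $\mathcal L$. Put
\[
W_P(\mathbf t)=\int_0^\infty\!\!\int_{S_P}p_u(\mathbf t,z)\,dz\,du,\qquad S_P=\{z:\ z_P=0,\ z_Q<0\text{ for }Q\ne P\},
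\]
where $dz=\prod_{Q\neq P}dz_Q$. Enlarging $S_P$ to the hyperplane $z_P=0$ gives
\[
W_P(\mathbf t)\le\int_0^\infty\frac{e^{-(u-t_P)^2/(4g_{PP}u)}}{\sqrt{4\pi g_{PP}u}}\,du=\min(1,e^{t_P/g_{PP}})\le1.
\]
As the potential of a measure supported in $\{M=0\}$, the function $W_P$ is smooth and satisfies $\mathcal LW_P=0$ on $\{M>0\}$.

Suppose first that $t_P\le M/2$. Choose $Q$ with $t_Q=M$, and put $\lambda(z)=\delta(z_P-\frac34z_Q)$ with $\delta>0$ small. Then $\lambda\ge0$ on $S_P$. We insert the factor $e^{\lambda(z)}$, enlarge $S_P$ to the hyperplane, and complete the square. This yields
\[
W_P(\mathbf t)\le e^{\lambda(\mathbf t)}\int_0^\infty\frac{e^{-u(\delta/4-C\delta^2)}}{\sqrt{4\pi g_{PP}u}}\,du\le Ce^{-\delta M/4}.
\]
The probability of $A_P(\sqrt{2M})$ is also $O(e^{-cM})$. This proves (i) in the present case, and it proves the off-diagonal part of (ii).

Suppose now that $t_P>M/2$. In the integral for $W_P$, substitute $v=\sqrt{2u}$ and $z_Q=t_Q-u+vZ_Q$ for all $Q\in\CC$. The condition $z_P=0$ becomes $v=Z_P+\sqrt{Z_P^2+2t_P}$. With this value of $v$, we obtain the identity
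\begin{equation}\label{gaussid}
W_P(\mathbf t)=\E\Bigl[\Bigl(1+\frac{Z_P}{\sqrt{Z_P^2+2t_P}}\Bigr)\mathbf 1_{A_P(v)}\Bigr].
\end{equation}
The weight in \eqref{gaussid} lies in $[0,2]$, has mean $1$, and equals $1+O(|Z|M^{-1/2})$. At the cost of an error $O(e^{-cM})$, we may restrict to $|Z|\le c_1\sqrt M$ with $c_1$ small. There $v\asymp v_0:=\sqrt{2M}$. Under the hypothesis of (ii), the event $A_P(v)$ holds throughout this range. This completes the proof of (ii).

It remains to compare $A_P(v)$ with $A_P(v_0)$. If either event occurs, then $M-t_P\le C\sqrt M|Z|$, and hence $|v-v_0|\le C|Z|$. If exactly one occurs, it follows that for some $Q\ne P$
\[
\Bigl|Z_P-Z_Q+\frac{t_P-t_Q}{v_0}\Bigr|\le\frac{C|Z|^2}{\sqrt M}.
\]
On the shell $n\le|Z|<n+1$, this confines $Z$ to a slab of width $O((n+1)^2M^{-1/2})$, and the density of $Z$ there is $O(e^{-cn^2})$. Summing over $n$ gives a probability $O(M^{-1/2})$. This proves (i).
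\end{proof}

\end{document}
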